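\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{condA}{Condition~A}
\newtheorem*{condB}{Condition~B}
\newtheorem*{condBp}{Condition~B$'$}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Hx}{\widehat{x}}
\newcommand{\Hy}{\widehat{y}}
\newcommand{\Hu}{\widehat{u}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\RN}{\mathbb{R}}
\newcommand{\CN}{\mathbb{C}}
\newcommand{\Bp}{\mathcal{B}^{p}_{T/2}}
\newcommand{\Yp}{\mathcal{Y}^{p}_{T/2}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

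\title{A Short Proof of Phaseless Signal Recovery\\ from Structured Modulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pohl, Yang and Boche showed that a generic signal of compact support can be recovered, up to a constant phase, from Fourier intensity samples of finitely many modulated copies. Their proof rests on a reconstruction formula for projective designs and on the interpolation theory of sine-type functions. This paper gives a self-contained proof which needs neither. Uniqueness follows from a dimension count and a recursion, and one contour integral gives the signal explicitly. The same argument covers the endpoint exponents and the recovery of all signals of bounded norm by means of a test signal.
\end{abstract}

\section{Introduction}
\label{sec:Intro}

Detectors in crystallography and optics record the intensity of a wave but not its phase \cite{Millane}. A common remedy is to observe the object through several known masks. The \emph{phase retrieval problem} then asks whether the recorded intensities determine the object, and how to compute it.

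In finite dimensions, Balan, Casazza and Edidin \cite{BCE} proved that $4K-2$ generic intensity measurements determine a vector in $\CN^{K}$ up to its phase. Together with Bodmann, they later derived an explicit formula from the theory of projective $2$-designs, at the price of $K^{2}$ measurements \cite{BBCE}.

In infinite dimensions, Thakur \cite{Thakur} recovered real band-limited functions from unsigned samples. Complex time-limited signals were treated by Yang, Pohl and Boche \cite{YPB} for finite energy, and by Pohl, Yang and Boche \cite{PYB} for signals whose Fourier transform lies in $\mathcal{L}^{p}$. See also the survey \cite{BP} and the finite dimensional version \cite{PYB2}. Lai, Littmann and Weber \cite{LLW} obtained a related theorem for a different, more densely sampled scheme, using a result of McDonald on entire functions.

The proof of the main result of \cite{PYB}, Theorem~5.1 there, has three steps. The formula of \cite{BBCE} is quoted to obtain a rank-one matrix for each block of samples. These matrices are factorized and their phases are matched along the overlaps. Finally, Levin's interpolation theorem for zero sets of sine-type functions \cite{Levin} is quoted to pass from the samples to the signal. The variant with a test signal needs four further lemmas and a sampling theorem of M\"onich and Boche \cite{MB}.

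The present work keeps this outline but removes the quoted theorems. The matrix formula follows by evaluating $K^{2}$ quadratic forms on $K^{2}$ matrices, and factorization and matching become one division per sample. Uniqueness then needs no analysis at all. For the explicit reconstruction, the key point is that the interpolation set of this scheme is always \emph{periodic}. It is therefore the zero set of a finite product of sines, and the residue theorem replaces the theory of sine-type functions. The only fact about Bernstein spaces that the proofs quote is the standard bound \eqref{equ:bound}. We also need only half of the hypothesis on the interpolation set, and all $1\leq p\leq\infty$ are treated at once.

The tools themselves are known, and the contribution is to show that they suffice. The basis in Lemma~\ref{lem:Dual} is familiar in quantum tomography \cite{RBSC,Scott}. Recursions like \eqref{equ:recursion} are used in \cite{ABFM,IVW}. For real points, the series \eqref{equ:series} is Yen's formula for periodic nonuniform sampling \cite{Yen}, and contour integration is a classical way to prove such formulas \cite{Higgins}. The idea of adding a cosine as a test signal is taken from \cite{YPB,PYB}.

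Section~\ref{sec:Notation} fixes the notation, and Section~\ref{sec:Sampling} proves the sampling formula. Section~\ref{sec:Measurement} describes the measurements. The main theorem is proved in Section~\ref{sec:Main} and the variant with a test signal in Section~\ref{sec:Test}. Section~\ref{sec:Discussion} comments on the sampling rate and on the limits of the method.

\section{Notations and Preliminaries}
\label{sec:Notation}

\paragraph{Bernstein spaces}
For $1\leq p\leq\infty$ and $\tau>0$, the space $\mathcal{B}^{p}_{\tau}$ consists of the entire functions of exponential type at most $\tau$ which belong to $\mathcal{L}^{p}$ on the real axis. It carries the norm $\|\cdot\|_{p}$ of $\mathcal{L}^{p}(\RN)$. By the theorems of Phragm\'en--Lindel\"of and Plancherel--P\'olya \cite[Lectures~6 and~20]{Levin}, there is a constant $C_{0}=C_{0}(p,\tau)$ with
\begin{equation}
\label{equ:bound}
	|f(\xi+\I\eta)| \leq C_{0}\,\|f\|_{p}\,\E^{\tau|\eta|}
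	\qquad\text{for all } f\in\mathcal{B}^{p}_{\tau} \text{ and } \xi,\eta\in\RN .
\end{equation}
So $\E^{\I\tau z}f(z)$ is bounded in the upper half plane and equals the Poisson integral of its boundary values. At height $\eta$, the Poisson kernel has mass one and is at most $1/(\pi\eta)$. For $p<\infty$, Jensen's inequality and the same reasoning in the lower half plane give
\begin{equation}
\label{equ:decay}
	|f(\xi+\I\eta)| \leq (\pi|\eta|)^{-1/p}\,\|f\|_{p}\,\E^{\tau|\eta|},
	\qquad \eta\neq 0 .
\end{equation}

\paragraph{Signal spaces}
We write $\Hx$ for the Fourier transform, with kernel $\E^{-\I\omega t}$, of a tempered distribution $x\in\mathcal{S}'$. For fixed $T>0$, the signal space is
\[
	\Yp := \{x\in\mathcal{S}' : \Hx\in\Bp\},
	\qquad \|x\| := \|\Hx\|_{p}.
\]
Its elements are supported in $[-T/2,T/2]$. The Fourier transform is a homeomorphism of $\mathcal{S}'$, so recovering $x$ amounts to recovering $\Hx$.

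\section{Periodic Sampling in Bernstein Spaces}
\label{sec:Sampling}

Let $\beta>0$, let $\mu_{1},\dots,\mu_{L}\in\CN$ be distinct modulo $\beta\ZN$, and put
\[
	\Lambda := \{\mu_{1},\dots,\mu_{L}\}+\beta\ZN,
	\qquad
	S(z) := \prod_{l=1}^{L}\sin\frac{\pi(z-\mu_{l})}{\beta},
	\qquad
	\sigma := \frac{\pi L}{\beta}.
\]
The zeros of $S$ are simple and form the set $\Lambda$. Fix $b\in\RN$ such that the line $\re\zeta=b$ misses $\Lambda$, and let $R_{N}$ be the square $|\re\zeta-b|<N\beta$, $|\im\zeta|<N\beta$. We consider entire functions $f$ for which
\begin{equation}
\label{equ:small}
	|f(\zeta)|\,\E^{-\sigma|\im\zeta|}
	\ \text{ is bounded and tends uniformly to $0$ as } |\im\zeta|\to\infty .
\end{equation}

\begin{lemma}
\label{lem:Residue}
If an entire function $f$ satisfies \eqref{equ:small}, then, uniformly on compact subsets of $\CN$,
\begin{equation}
\label{equ:series}
	f(z) = \lim_{N\to\infty}s_{N}(z),
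	\qquad
	s_{N}(z) := \sum_{\lambda\in\Lambda\cap R_{N}} f(\lambda)\,\frac{S(z)}{S'(\lambda)(z-\lambda)} .
\end{equation}
\end{lemma}

\begin{proof}
The continuous function $|S(\zeta)|\,\E^{-\sigma|\im\zeta|}$ has period $\beta$, has no zero on the line $\re\zeta=b$, and tends uniformly to positive limits as $\im\zeta\to\pm\infty$. Hence it has a positive lower bound on $\partial R_{N}$ which is the same for all large $N$. A fixed horizontal strip contains only a fraction $O(1/N)$ of $\partial R_{N}$. So \eqref{equ:small} shows that the mean value $m_{N}$ of $|f/S|$ over $\partial R_{N}$ tends to $0$. For $|z-b|\leq N\beta/2$, the residue theorem gives
\[
	|f(z)-s_{N}(z)|
	= \left|\frac{S(z)}{2\pi\I}\oint_{\partial R_{N}}\frac{f(\zeta)}{S(\zeta)}\,\frac{\mathrm{d}\zeta}{\zeta-z}\right|
	\leq \frac{8}{\pi}\,m_{N}\,|S(z)| ,
\]
because $\partial R_{N}$ has length $8N\beta$ and $|\zeta-z|\geq N\beta/2$ on it.
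\end{proof}

\begin{remark}
\label{rem:Time}
The series also converges in $\mathcal{S}'$, and hence in the time domain. Indeed, for real $\omega$ with $|\omega-b|\leq N\beta/2$, the last estimate bounds $s_{N}(\omega)$ by a constant. For the other real $\omega$, note that $s_{N}$ has at most $2NL$ terms. These are uniformly bounded on $\RN$, since $f$ is bounded on $\Lambda$ and the kernels are translates of $L$ bounded functions. Thus $|s_{N}(\omega)|\leq C(1+|\omega|)$ for all large $N$, and dominated convergence applies.
\end{remark}

\begin{lemma}
\label{lem:Count}
For $1\leq p\leq\infty$, the following are equivalent:
\begin{itemize}
\item[(a)] no non-zero function in $\Bp$ vanishes on $\Lambda$;
\item[(b)] $\sigma\geq T/2$, with strict inequality if $p=\infty$;
\item[(c)] every $f\in\Bp$ satisfies \eqref{equ:small}.
\end{itemize}
\end{lemma}

\begin{proof}
If $\sigma<T/2$, then $S(z)\,z^{-2}\sin^{2}(\varepsilon z)$ with $2\varepsilon=T/2-\sigma$ violates (a). If $\sigma=T/2$ and $p=\infty$, then $S$ itself does. So (a) implies (b). By \eqref{equ:bound} and \eqref{equ:decay}, (b) implies (c). By Lemma~\ref{lem:Residue}, (c) implies (a).
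\end{proof}

\section{Measurement Scheme}
\label{sec:Measurement}

We recall the setup of \cite{PYB}. Fix $K\geq2$, distinct points $\lambda_{1},\dots,\lambda_{K}\in\CN$, and $K^{2}$ vectors $\ba_{m}=(\alpha^{(m)}_{1},\dots,\alpha^{(m)}_{K})^{\mathrm{T}}\in\CN^{K}$. The signal $x$ is multiplied by the masks $\sum_{k}\overline{\alpha^{(m)}_{k}}\,\E^{-\I\lambda_{k}t}$, and the Fourier intensity of each product is sampled with step $\beta>0$. The data are therefore
\begin{equation}
\label{equ:data}
	c^{(m)}_{n}
	= \left|\sum_{k=1}^{K}\overline{\alpha^{(m)}_{k}}\,\Hx(n\beta+\lambda_{k})\right|^{2},
	\qquad m=1,\dots,K^{2},\quad n\in\ZN .
\end{equation}

\subsection{The modulation coefficients}

\begin{condA}
The $K^{2}$ vectors $\ba_{m}$ form a $2$-uniform $K$-tight frame. This means that they have equal length, that $|\ba_{j}^{*}\ba_{m}|$ is the same for all $j\neq m$, and that $\sum_{m}\ba_{m}\ba_{m}^{*}=KI$.
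\end{condA}

\begin{lemma}
\label{lem:Dual}
Assume Condition~A and put $D_{m}:=\frac{1}{K}\big[(K+1)\,\ba_{m}\ba_{m}^{*}-I\big]$. Then
\[
	\bv\bv^{*} = \sum_{m=1}^{K^{2}}|\ba_{m}^{*}\bv|^{2}\,D_{m}
	\qquad\text{for all } \bv\in\CN^{K}.
\]
\end{lemma}

\begin{proof}
Taking the trace in Condition~A gives $\|\ba_{m}\|=1$. Then $\sum_{m}|\ba_{j}^{*}\ba_{m}|^{2}=K$ forces $|\ba_{j}^{*}\ba_{m}|^{2}=\frac{K-1}{K^{2}-1}=\frac{1}{K+1}$ for $j\neq m$. Hence $\ba_{j}^{*}D_{m}\ba_{j}=\delta_{jm}$. So the $K^{2}$ matrices $D_{m}$ are linearly independent and form a basis of $\CN^{K\times K}$, and the coefficient of $D_{j}$ in a matrix $Q$ is $\ba_{j}^{*}Q\ba_{j}$. Take $Q=\bv\bv^{*}$.
\end{proof}

\begin{example}
\label{exa:Frame}
For $K=2$, Condition~A holds for $(1,0)^{\mathrm{T}}$ together with the three vectors $\frac{1}{\sqrt3}\,(1,\sqrt2\,\E^{2\pi\I j/3})^{\mathrm{T}}$, $j=0,1,2$.
\end{example}

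\subsection{The interpolation points}

The data with index $n$ depend only on the values of $\Hx$ on the \emph{block}
\[
	\Lambda_{n} := \{n\beta+\lambda_{1},\dots,n\beta+\lambda_{K}\}.
\]
The union $\Lambda:=\bigcup_{n}\Lambda_{n}$ has the form studied in Section~\ref{sec:Sampling}: for $\mu_{1},\dots,\mu_{L}$, take one $\lambda_{k}$ from each class modulo $\beta\ZN$ that occurs. In \cite{PYB} the following is assumed for $1<p<\infty$.

\begin{condB}
Consecutive blocks share $a$ points, $1\leq a<K$, in a prescribed pattern. Moreover, $\Lambda$ is complete interpolating for $\Bp$, that is, each sequence in $\ell^{p}(\Lambda)$ is the restriction of exactly one function in $\Bp$.
\end{condB}

The pattern of the overlap will play no role. We only use what Condition~B says about the zero sequence, and this makes sense for all $1\leq p\leq\infty$.

\begin{condBp}
No non-zero function in $\Bp$ vanishes on $\Lambda$.
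\end{condBp}

\section{Phaseless Signal Recovery}
\label{sec:Main}

Since Condition~B implies Condition~B$'$, the next statement contains \cite[Theorem~5.1]{PYB}.

\begin{theorem}
\label{thm:Main}
Let $K\geq2$ and $1\leq p\leq\infty$, and assume Conditions~A and~B\/$'$. Let $x\in\Yp$ be such that $\Hx$ takes a non-zero value on $\Lambda_{n}\cap\Lambda_{n+1}$ for each $n\in\ZN$. Then:
\begin{itemize}
\item[(i)] every $y\in\Yp$ with the same data \eqref{equ:data} is a unimodular multiple of $x$;
\item[(ii)] the formulas \eqref{equ:products}, \eqref{equ:recursion} and \eqref{equ:series} reconstruct $x$ from the data, up to a unimodular constant.
\end{itemize}
\end{theorem}

\begin{proof}
For two points $\lambda=n\beta+\lambda_{k}$ and $\mu=n\beta+\lambda_{l}$ of one block, Lemma~\ref{lem:Dual} gives
\begin{equation}
\label{equ:products}
	q(\lambda,\mu) := \Hx(\lambda)\,\overline{\Hx(\mu)}
	= \sum_{m=1}^{K^{2}}c^{(m)}_{n}\,[D_{m}]_{k,l}.
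\end{equation}
For each $n$ choose $z_{n}\in\Lambda_{n}\cap\Lambda_{n+1}$ with $q(z_{n},z_{n})\neq0$. Let $g$ be the unimodular multiple of $\Hx$ with $g(z_{0})>0$. Then
\begin{equation}
\label{equ:recursion}
	g(z_{0}) = \sqrt{q(z_{0},z_{0})},
	\qquad
	g(\lambda) = \frac{q(\lambda,z_{n})}{\overline{g(z_{n})}}
	\quad\text{for } \lambda\in\Lambda_{n}\cup\Lambda_{n+1}.
\end{equation}
As $\Lambda_{n}\cup\Lambda_{n+1}$ contains $z_{n-1}$ and $z_{n+1}$, this recursion computes $g$ on all of $\Lambda$.

The choice of the $z_{n}$ and the recursion involve nothing but the data. So if $y$ has the same data, a unimodular multiple of $\Hy$ agrees with $g$ on $\Lambda$, and by Condition~B$'$ it equals $g$. This proves (i). By Lemma~\ref{lem:Count}, $g$ satisfies \eqref{equ:small}, so \eqref{equ:series} recovers $g$ from its values on $\Lambda$. This proves (ii).
\end{proof}

\begin{remark}
The hypothesis on $\Hx$ cannot be dropped. Assume Condition~B and take $\lambda,\mu\in\Lambda$ which lie in no common block. The two functions in $\Bp$ with value $1$ at $\lambda$, value $\pm1$ at $\mu$, and value $0$ elsewhere on $\Lambda$ produce the same data.
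\end{remark}

As observed in \cite[Lemma~5.2]{PYB}, the excluded signals are exceptional.

\begin{lemma}
The signals whose transform vanishes somewhere on $\Lambda$ form a set of first category in $\Yp$.
\end{lemma}

\begin{proof}
For each of the countably many $\lambda\in\Lambda$, the subspace $\{f\in\Bp : f(\lambda)=0\}$ is closed by \eqref{equ:bound}. It is proper, because every non-zero $f$ has a real translate which does not vanish at $\lambda$. Hence it is nowhere dense.
\end{proof}

\section{Signal Reconstruction with a Test Signal}
\label{sec:Test}

If a bound on $\|x\|$ is known, the exceptional signals can be avoided by adding a known signal $u$ before the masks are applied. In \cite[Corollary~6.4]{PYB} this is done by confining the zeros of $\Hx+\Hu$ to a strip and moving $\Lambda$ out of it. It is simpler to take for $\Hu$ a cosine and for $\Lambda$ the set of its extrema.

\begin{corollary}
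\label{cor:Test}
Let $1\leq p\leq\infty$ and $T'\geq T$, with $T'>T$ if $p=\infty$. Assume Condition~A, put $h:=2\pi/T'$, and choose
\[
	\lambda_{k}=(k-1)h, \qquad \beta=(K-1)h, \qquad \Hu(z)=A\cos(T'z/2)
\]
with a constant $A>C_{0}(p,T/2)$. Then every $x\in\Yp$ with $\|x\|\leq1$ can be reconstructed, including its phase, from the data \eqref{equ:data} of $x+u$.
\end{corollary}

\begin{proof}
Here $\Lambda=h\ZN$, and $v:=\Hx+\Hu$ satisfies $|v(nh)|\geq A-C_{0}>0$ by \eqref{equ:bound}. So \eqref{equ:products} and \eqref{equ:recursion} yield all values $\gamma\,v(nh)$, with one unknown unimodular constant $\gamma$.

Apply Section~\ref{sec:Sampling} with period $h$, so that $S(z)=\sin(\sigma z)$ and $\sigma=T'/2$, and take $b=h/2$. By Lemmas~\ref{lem:Count} and~\ref{lem:Residue}, the function $\Hx$ satisfies \eqref{equ:small} and \eqref{equ:series}. Formula \eqref{equ:series} also holds for $\Hu$, where it is the partial fraction expansion of the cotangent:
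\[
	A\sin(\sigma z)\sum_{n=-N+1}^{N}\frac{1}{\sigma z-n\pi}
	\ \longrightarrow\ A\cos(\sigma z).
\]
By linearity, the series recovers $\gamma v$. Finally, $\Hx(\I\eta)/\Hu(\I\eta)\to0$ as $\eta\to\infty$ by \eqref{equ:small}. Thus $\gamma$ is the limit of the known quotient $\gamma v(\I\eta)/\Hu(\I\eta)$, and $\Hx=v-\Hu$ is found.
\end{proof}

\begin{remark}
This scheme always satisfies Condition~B$'$, by Lemma~\ref{lem:Count}. For $1<p<\infty$ and $T'=T$ it satisfies Condition~B with $a=1$, since $\Lambda$ is then the classical Nyquist grid. Example~\ref{exa:Frame} supplies the coefficients for $K=2$.
\end{remark}

\section{Discussion and Outlook}
\label{sec:Discussion}

By Lemma~\ref{lem:Count}, Condition~B$'$ is just a count of points per period. It requires $L/\beta\geq R_{\mathrm{Ny}}:=T/(2\pi)$, with strict inequality for $p=\infty$. If consecutive blocks overlap, then $L\leq K-1$. The total sampling rate therefore obeys
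\[
	\frac{K^{2}}{\beta} \geq \frac{K^{2}}{K-1}\,R_{\mathrm{Ny}} \geq 4\,R_{\mathrm{Ny}} .
\]
For $p<\infty$, the rate $4R_{\mathrm{Ny}}$ is attained in both Theorem~\ref{thm:Main} and Corollary~\ref{cor:Test} by $K=2$, $\lambda_{1}=0$ and $\lambda_{2}=\beta=2\pi/T$. For $p=\infty$, every larger rate is possible.

The interpolation theorem quoted in \cite{PYB} says more than Lemma~\ref{lem:Residue}: it covers non-periodic sets and gives norm estimates. We have not reproved these parts, and the recovery theorem does not need them. By Remark~\ref{rem:Time}, our series converges to the signal in $\mathcal{S}'$, which is the sense used in \cite{PYB}. Norm estimates would be relevant for noisy data, which are not considered here.

\end{document}
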